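\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\samp}{\mathrm{samp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Invariant $\sigma$-algebras as limits and colimits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ensarguet and Perrone described the almost surely invariant $\sigma$-algebra of a stochastic dynamical system by universal properties, in the category of probability spaces and Markov kernels. We give a short proof of their theorem, with its original hypotheses:
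\begin{itemize}
\item For any monoid acting on any probability space, the invariant $\sigma$-algebra is a colimit;
\item Over a standard Borel space, this colimit is isomorphic to a standard Borel space;
\item In any Markov category with conditionals and invariant objects, the colimit is also a limit, and this yields a unique ergodic decomposition.
\end{itemize}
The proof consists of one integral identity and two cancellation arguments. It avoids the splitting theorem for idempotent Borel kernels, on which the original proof depends. The almost sure version of that theorem becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

Markov categories \cite{CJ19,Fri20} express conditioning, determinism and almost sure equality by equations between morphisms. Moss and Perrone \cite{MP23} used them to prove an ergodic decomposition theorem for deterministic dynamics. Ensarguet and Perrone \cite{EP23} then treated stochastic dynamics, working in the category of probability spaces and almost surely defined kernels of \cite{DDGS18} and \cite[Section~13]{Fri20}. Their main result is that the invariant $\sigma$-algebra is both a colimit and a limit of the dynamics, and is standard Borel up to isomorphism.

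The only proof of the whole statement that we know is the one in \cite{EP23}. It has three parts, which we treat as follows.

The \emph{colimit} is obtained there from the Cauchy--Schwarz property of \cite{FGL23}, through an intermediate notion of deterministic invariance \cite[Lemmas~3.8 and~3.10]{EP23}. As the authors point out, the underlying fact is classical: harmonic functions of a stationary Markov chain are almost surely invariant. We prove this by expanding a square. Here the idea is unchanged, and only the intermediate notions are removed.

The \emph{standard Borel model} is the part of \cite{EP23} that needs the deepest input. An almost surely idempotent kernel is made strictly idempotent by constructing an absorbing set \cite[Lemmas~3.15 and~3.16]{EP23}. One then applies the splitting theorem of \cite{FGL23}, which strengthens a theorem of Blackwell \cite{Bla42}. We need none of these steps. The function that sends a point to its conditional measure has a left inverse, given by sampling. Like every measure-preserving function it is also an epimorphism, and so it is an isomorphism.

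The \emph{limit} is deduced in \cite[Lemmas~3.20, 3.22 and~3.23]{EP23} from a calculation with relative positivity, a time-reversal lemma taken from the categorical proof of de Finetti's theorem \cite[Lemma~5.2]{FGP21}, and an isomorphism between two colimits. We get the first two at once from the fact that a morphism has at most one section: if $rm\simeq r$, then both $r^\dag$ and $mr^\dag$ are sections of $r$. The isomorphism is then not needed.

The ingredients are known, and the contribution of this note is the way they are combined. The integral identity is the usual formula for a Dirichlet form \cite[Chapter~13]{LP17}. Perrone and Van Belle \cite[Section~4]{PV24} also use harmonic functions directly, to relate idempotents to sub-$\sigma$-algebras. Sending a point to its conditional measure is a classical device \cite{Var63,Dyn78}, used in \cite[Chapters~5 and~6]{EW11} to realize sub-$\sigma$-algebras as factors. It is studied categorically in \cite{BP25}, and the argument of \cite{FGL23} also passes through spaces of measures. That sections are Bayesian inverses is due to Parzygnat \cite{Par20}. Our use of this fact extends to kernels the familiar way of deriving invariance of conditional measures from uniqueness of disintegrations.

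Every lemma we use is proved below. We quote only the basic properties of Markov categories and two textbook facts on standard Borel spaces.

\subsubsection*{Outline}
\begin{itemize}
\item In Section~\ref{sec:ps} we fix notation, prove the two cancellation lemmas, and define invariant objects.
\item In Section~\ref{sec:main} we prove the main results: the colimit (Theorem~\ref{thm:colimit}), its standard Borel model (Theorem~\ref{thm:borel}), the limit (Theorem~\ref{thm:limit}), and the ergodic decomposition (Theorem~\ref{thm:ergodic}).
\item In Section~\ref{sec:concrete} we read these results in terms of measures.
\item Appendix~\ref{sec:background} states the background facts (B1)--(B3) that we quote.
\end{itemize}

\section{The category $\cat{PS(C)}$}\label{sec:ps}

Let $\cat{C}$ be a Markov category. We write composition by juxtaposition, and $\pair{f}{g}=(f\otimes g)\,\cop$ for morphisms with a common domain. Given a state $p$ on $X$ and morphisms $f,g:X\to Y$, one says that
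\begin{itemize}
\item $f$ and $g$ are \emph{almost surely equal}, written $f\simeq g$, if $\pair{\id}{f}\,p=\pair{\id}{g}\,p$;
\item $f$ is \emph{a.s.\ deterministic} if $\cop\,f\simeq\pair{f}{f}$;
\item $f^\dag:Y\to X$ is a \emph{Bayesian inverse} of $f$ if $\pair{\id}{f^\dag}\,fp=\pair{f}{\id}\,p$.
\end{itemize}
In the category $\cat{Stoch}$ of measurable spaces and Markov kernels, $f\simeq g$ says that for each measurable $B\subseteq Y$, the functions $f(B|-)$ and $g(B|-)$ agree outside a $p$-null set, which may depend on $B$.

\begin{definition}
Suppose that $\cat{C}$ is $\cat{Stoch}$, or that it has conditionals. An object of $\cat{PS(C)}$ is a pair $(X,p)$ with $p$ a state on $X$. A morphism $(X,p)\to(Y,q)$ is a $\simeq$-class of morphisms $f:X\to Y$ with $fp=q$.
\end{definition}

When $\cat{C}$ has conditionals, Bayesian inversion is a dagger on $\cat{PS(C)}$, see (B1). This applies to $\cat{PS(Borel)}=\cat{PS(BorelStoch)}$, the full subcategory of $\cat{PS(Stoch)}$ on the standard Borel spaces.

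\subsection{Functions and sections}

We identify a measurable function $\varphi$ with the kernel $x\mapsto\delta_{\varphi(x)}$. The first lemma says that such kernels can be cancelled on the right.

\begin{lemma}\label{lem:functions}
Let $\varphi:(X,p)\to(Z,\rho)$ be a measure-preserving function, and let $u,v:Z\to Y$ be kernels. Then $u\varphi\simeq v\varphi$ if and only if $u\simeq v$. Moreover, $u\varphi$ is a.s.\ deterministic if and only if $u$ is.
\end{lemma}
\begin{proof}
Let $N$ be the set where $u(B|-)$ and $v(B|-)$ differ. Then $u\varphi(B|-)$ and $v\varphi(B|-)$ differ exactly on $\varphi^{-1}(N)$, and $p(\varphi^{-1}(N))=\rho(N)$. For the second claim, apply the first to $\cop\,u$ and $\pair{u}{u}$, noting that $\pair{u}{u}\,\varphi=\pair{u\varphi}{u\varphi}$.
\end{proof}

The second lemma says that an a.s.\ deterministic morphism has exactly one section. It is known from \cite{Par20}; compare also \cite[Propositions~2.5 and~2.6]{EP23}. We prove it from the definitions, adapting the argument of \cite[Section~11]{Fri20} that conditionals imply positivity.

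\begin{lemma}\label{lem:sections}
Let $\cat{C}$ have conditionals, and let $t:(X,p)\to(Y,q)$ be a morphism of $\cat{PS(C)}$.
\begin{enumerate}
\item[(i)] If $t$ is a.s.\ deterministic, then $tt^\dag\simeq\id$.
\item[(ii)] If $s:(Y,q)\to(X,p)$ satisfies $ts\simeq\id$, then $s\simeq t^\dag$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the definition of $t^\dag$ and a.s.\ determinism give
\[
\pair{\id}{tt^\dag}\,q=(\id\otimes t)\pair{t}{\id}\,p=\pair{t}{t}\,p=\cop\,tp=\pair{\id}{\id}\,q .
\]
For (ii), consider the state $\omega=\pair{\id}{\pair{t}{\id}s}\,q$ on $Y\otimes Y\otimes X$. Discarding the first $Y$ gives $\pair{t}{\id}\,p$, and discarding the second gives $\pair{\id}{s}\,q$. We have to show that these two states agree. The marginal of $\omega$ on $Y\otimes Y$ is $\pair{\id}{ts}\,q=\cop\,q$. So, for a conditional $c:Y\otimes Y\to X$ of $\omega$,
\[
\omega=\pair{\id}{c}\,\cop\,q=\pair{\cop}{c\,\cop}\,q .
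\]
Discarding either $Y$ on the right gives the same state $\pair{\id}{c\,\cop}\,q$.
\end{proof}

\subsection{Dynamical systems and invariant objects}

A \emph{dynamical system} $D$ on $(X,p)$ is an action of a monoid $M$, of any cardinality, by endomorphisms of $(X,p)$ in $\cat{PS(C)}$. We use the same letter for $m\in M$ and for its action. A morphism $f$ out of $(X,p)$ is \emph{right-invariant} if $fm\simeq f$ for all $m$. A morphism $g$ into $(X,p)$ is \emph{left-invariant} if $mg\simeq g$ for all $m$. These are the cocones and the cones of $D$.

\begin{definition}[{\cite[Definition~3.1]{EP23}}]
An \emph{invariant object} of $D$ is a right-invariant morphism $r:(X,p)\to(X_\inv,p_\inv)$ such that
\begin{itemize}
\item every right-invariant $f$ factors as $f\simeq\tilde f r$, for a unique morphism $\tilde f$ of $\cat{PS(C)}$;
\item in this factorization, $f$ is a.s.\ deterministic exactly when $\tilde f$ is.
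\end{itemize}
\end{definition}

Taking $f=r$ shows that $r$ is a.s.\ deterministic.

\begin{remark}\label{rem:enough}
Suppose that $r$ is a right-invariant measure-preserving \emph{function}, and that every right-invariant morphism factors through it. Then $r$ is an invariant object, since Lemma~\ref{lem:functions} gives both the uniqueness and the condition on determinism.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{The colimit property}

Let $D$ be a dynamical system on an arbitrary probability space $(X,\Sigma,p)$. For a bounded measurable $h:X\to\mathbb{R}$, put $mh(x)=\int h(x')\,m(dx'|x)$. We call $h$ \emph{harmonic} if, for each $m\in M$, we have $mh=h$ almost surely. A set $A\in\Sigma$ is \emph{invariant} if $1_A$ is harmonic. Let $\Sigma_\inv$ be the family of invariant sets.

\begin{theorem}[{\cite[Theorem~3.5]{EP23}}]\label{thm:colimit}
The family $\Sigma_\inv$ is a $\sigma$-algebra, and the identity function $r:(X,\Sigma,p)\to(X,\Sigma_\inv,p)$ is an invariant object of $D$ in $\cat{PS(Stoch)}$.
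\end{theorem}

For the proof we use the joint law of one transition, $\mu_m(dx,dx')=p(dx)\,m(dx'|x)$.

\begin{lemma}\label{lem:harmonic}
A bounded measurable $h$ is harmonic if and only if, for each $m$,
\begin{equation}\label{eq:constant}
h(x)=h(x')\qquad\text{for $\mu_m$-almost all $(x,x')$.}
\end{equation}
\end{lemma}
\begin{proof}
Both marginals of $\mu_m$ are $p$, so
\[
\int\big(h(x)-h(x')\big)^2\,d\mu_m=2\int h\cdot(h-mh)\,dp .
\]
If $h$ is harmonic, the right side vanishes, which gives \eqref{eq:constant}. Conversely, integrating \eqref{eq:constant} against $m(dx'|x)$ gives $h=mh$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colimit}]
For indicator functions, condition \eqref{eq:constant} holds for the empty set and is preserved by complements and countable unions. So $\Sigma_\inv$ is a $\sigma$-algebra. The condition also passes from $h$ to the indicator of $h^{-1}(C)$, for every Borel $C\subseteq\mathbb{R}$. So harmonic functions are $\Sigma_\inv$-measurable.

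By definition, a morphism $f$ is right-invariant exactly when all the functions $f(B|-)$ are harmonic. Hence $r$ is right-invariant, and every right-invariant $f$ is already a kernel on $(X,\Sigma_\inv)$, that is, it factors through $r$. Remark~\ref{rem:enough} completes the proof.
\end{proof}

\subsection{Standard Borel models and idempotents}

Let $PX$ be the space of probability measures on $X$, and let $\samp:PX\to X$ be the kernel $\samp(A|\nu)=\nu(A)$. If $X$ is standard Borel, so is $PX$, by (B3).

\begin{theorem}[{cf.\ \cite[Corollary~3.18]{EP23}}]\label{thm:borel}
Let $(X,\Sigma,p)$ be a standard Borel probability space, and let $\mathcal{F}\subseteq\Sigma$ be any sub-$\sigma$-algebra. There are a probability measure $\rho$ on $PX$ and a measure-preserving function $\varphi:(X,\mathcal{F},p)\to(PX,\rho)$ which is an isomorphism of $\cat{PS(Stoch)}$.
\end{theorem}
\begin{proof}
Let $r:(X,\Sigma)\to(X,\mathcal{F})$ be the identity function, and let $\kappa:(X,\mathcal{F})\to(X,\Sigma)$ be a regular conditional probability given $\mathcal{F}$, as in (B2). Then $\kappa p=p$. Also $r\kappa\simeq\id$, because $\mathbb{E}[1_A|\mathcal{F}]=1_A$ almost surely for $A\in\mathcal{F}$.

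Define $\varphi(x)=\kappa(-|x)$, which is $\mathcal{F}$-measurable, and put $\rho=\varphi p$. Since $\samp\,\varphi=\kappa$, the kernel $\samp$ is a morphism $(PX,\rho)\to(X,\Sigma,p)$, and $\psi=r\,\samp$ satisfies
\[
\psi\varphi=r\kappa\simeq\id .
\]
Therefore $\varphi\psi\varphi\simeq\varphi$, and Lemma~\ref{lem:functions} gives $\varphi\psi\simeq\id$.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.17]{EP23}}]\label{cor:borel}
Every dynamical system in $\cat{PS(Borel)}$ has an invariant object in $\cat{PS(Borel)}$, and this object is isomorphic in $\cat{PS(Stoch)}$ to $(X,\Sigma_\inv,p)$.
\end{corollary}
\begin{proof}
Take $\mathcal{F}=\Sigma_\inv$. By Theorems~\ref{thm:colimit} and~\ref{thm:borel}, the function $\varphi r:(X,p)\to(PX,\rho)$ is a colimit of $D$. By Remark~\ref{rem:enough} it is an invariant object.
\end{proof}

The splitting of idempotents, which we do not use below, now follows formally.

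\begin{corollary}[{\cite[Theorem~3.14]{EP23}}]
Every idempotent $e$ of $\cat{PS(Borel)}$ splits.
\end{corollary}
\begin{proof}
Let $t$ be an invariant object of the action $n\mapsto e^n$ of $\mathbb{N}$. As $e$ is right-invariant, $e\simeq\iota t$ for some $\iota$. Then $t\iota t\simeq te\simeq t$, so $t\iota\simeq\id$ by uniqueness of factorizations through $t$.
\end{proof}

\subsection{The limit property}

For the rest of this section, $\cat{C}$ is any Markov category with conditionals such that every dynamical system in $\cat{PS(C)}$ has an invariant object. By Corollary~\ref{cor:borel}, $\cat{BorelStoch}$ is an example. We fix a dynamical system $D$ on $(X,p)$, with invariant object $r:(X,p)\to(X_\inv,p_\inv)$.

\begin{theorem}[{\cite[Theorem~3.19]{EP23}}]\label{thm:limit}
The morphism $r^\dag:(X_\inv,p_\inv)\to(X,p)$ is a limit of $D$ in $\cat{PS(C)}$. That is, $r^\dag$ is left-invariant, and every left-invariant $g$ factors uniquely as $g\simeq r^\dag\tilde g$. The factor is $\tilde g\simeq rg$.
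\end{theorem}

A single lemma provides both the cone and the reversal of time.

\begin{lemma}\label{lem:reverse}
Let $t:(X,p)\to(Y,q)$ be a.s.\ deterministic, and let $m$ be an endomorphism of $(X,p)$ with $tm\simeq t$. Then $mt^\dag\simeq t^\dag$ and $tm^\dag\simeq t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sections}(i), $t(mt^\dag)\simeq tt^\dag\simeq\id$. So $mt^\dag\simeq t^\dag$ by Lemma~\ref{lem:sections}(ii). The second equation is the dagger of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:reverse}, $r^\dag$ is left-invariant.

As in \cite{EP23}, consider the action of $M^{\mathrm{op}}$ by the morphisms $m^\dag$, and let $t$ be its invariant object. Lemma~\ref{lem:reverse}, applied to $t$ and $m^\dag$, gives $tm\simeq t$ for all $m$. Hence $t\simeq ar$ for some $a$.

Now let $g$ be left-invariant. Then $g^\dag m^\dag\simeq g^\dag$ for all $m$, so $g^\dag\simeq bt\simeq bar$ for some $b$. Taking daggers, $g\simeq r^\dag(ba)^\dag$. Finally, since $rr^\dag\simeq\id$, any factorization $g\simeq r^\dag\tilde g$ has $\tilde g\simeq rg$.
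\end{proof}

\subsection{Ergodic decompositions}

We keep the terminology of \cite[Section~3.4]{EP23}.

\begin{definition}
A morphism $k$ into $(X,p)$ is \emph{a.s.\ ergodic} if it is left-invariant and $rk$ is a.s.\ deterministic. An \emph{ergodic decomposition} of $g$ is a pair $(h,k)$ with $g\simeq kh$ and $k$ a.s.\ ergodic. A \emph{reduction} from $(h,k)$ to $(h',k')$ is an a.s.\ deterministic morphism $d$ with $k'd\simeq k$ and $dh\simeq h'$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.29]{EP23}}]\label{thm:ergodic}
The morphism $r^\dag$ is a.s.\ ergodic. Every left-invariant $g$ has a unique ergodic decomposition of the form $(\tilde g,r^\dag)$, and every ergodic decomposition of $g$ has a unique reduction to this one.
\end{theorem}

This is deduced from the limit property in the same way as in \cite{EP23}.

\begin{proof}
Since $r^\dag$ is left-invariant and $rr^\dag\simeq\id$, it is a.s.\ ergodic. Theorem~\ref{thm:limit} gives the unique $\tilde g\simeq rg$. If $(h,k)$ is an ergodic decomposition of $g$, the same theorem shows that $d=rk$ is the only morphism with $r^\dag d\simeq k$. It is a.s.\ deterministic because $k$ is a.s.\ ergodic, and $dh\simeq rg\simeq\tilde g$.
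\end{proof}

\section{The decomposition in terms of measures}\label{sec:concrete}

When $X$ is standard Borel, the proof identifies the limit explicitly. Take $\mathcal{F}=\Sigma_\inv$ in Theorem~\ref{thm:borel}, and keep the notation of its proof. The equation $\varphi\psi\simeq\id$ says that $\samp$ is a section of the invariant object $\varphi r$. By Lemma~\ref{lem:sections} it is therefore its Bayesian inverse, and the limiting cone is
\[
\samp:(PX,\rho)\longrightarrow(X,p).
\]
In particular:
\begin{itemize}
\item We have $p=\int\nu\,\rho(d\nu)$, since $\samp$ is measure-preserving;
\item For each $m$, $\rho$-almost every $\nu$ is $m$-invariant, since $m\,\samp\simeq\samp$ and $\Sigma$ is generated by a countable algebra;
\item For each invariant set $A$, $\rho$-almost every $\nu$ has $\nu(A)\in\{0,1\}$, since $\kappa(A|-)=1_A$ almost surely.
\end{itemize}

\begin{remark}
The cone is a limit in the larger category $\cat{PS(Stoch)}$ as well. Let $g:(Y,q)\to(X,p)$ be left-invariant, with $Y$ an arbitrary measurable space. Write $g=\samp\,\gamma$, where $\gamma(y)=g(-|y)$. By Lemma~\ref{lem:functions}, the morphism $\samp:(PX,\gamma q)\to(X,p)$ is left-invariant. Its domain is standard Borel, so it factors through the cone, and hence so does $g$. The factorization is unique because the cone has a left inverse. Transporting along $\varphi$, we see that the space $(X,\Sigma_\inv,p)$ itself is both the colimit and the limit of $D$ in $\cat{PS(Stoch)}$, with cocone $r$ and cone $\kappa$.
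\end{remark}

\appendix

\section{Background on Markov categories and Borel spaces}\label{sec:background}

A \emph{Markov category} is a symmetric monoidal category whose unit $I$ is terminal, and whose objects carry commutative comonoid structures $\cop:X\to X\otimes X$ compatible with the tensor product. A \emph{state} on $X$ is a morphism $I\to X$. To \emph{discard} an output is to compose it with the morphism to $I$. A morphism $d$ is \emph{deterministic} if $\cop\,d=\pair{d}{d}$. Copy maps are deterministic, and so are measurable functions in $\cat{Stoch}$.

The calculations of Section~\ref{sec:ps} use three immediate consequences of these definitions:
\begin{itemize}
\item $(u\otimes v)\pair{f}{g}=\pair{uf}{vg}$;
\item Discarding one of the two outputs of $\pair{f}{g}$ leaves the other morphism;
\item $\pair{f}{g}\,d=\pair{fd}{gd}$ whenever $d$ is deterministic.
\end{itemize}

If a Markov category \emph{has conditionals}, then every state $\omega$ on $W\otimes X$ can be written as $\pair{\id}{c}\,\omega_W$ for some $c:W\to X$, where $\omega_W$ is the marginal on $W$. The full definition \cite[Section~11]{Fri20} asks for the same with an additional input. In particular Bayesian inverses exist, and they are almost surely unique by definition.

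The results quoted in this note are the following.
\begin{enumerate}
\item[(B1)] If $\cat{C}$ is $\cat{Stoch}$ or has conditionals, composition in $\cat{PS(C)}$ is well defined. If $\cat{C}$ has conditionals, Bayesian inversion is well defined on $\cat{PS(C)}$ and satisfies $\id^\dag\simeq\id$, $(gf)^\dag\simeq f^\dag g^\dag$ and $f^{\dag\dag}\simeq f$. The category $\cat{BorelStoch}$ of standard Borel spaces and Markov kernels has conditionals. See \cite[Section~11, Proposition~13.9 and Remark~13.10]{Fri20}.
\item[(B2)] If $(X,\Sigma,p)$ is a standard Borel probability space and $\mathcal{F}\subseteq\Sigma$ is a sub-$\sigma$-algebra, there is a Markov kernel $\kappa:(X,\mathcal{F})\to(X,\Sigma)$ such that $\kappa(A|-)$ is a version of $\mathbb{E}[1_A|\mathcal{F}]$ for every $A\in\Sigma$. See \cite[Theorem~6.3]{Kal02}.
\item[(B3)] If $X$ is standard Borel, then so is $PX$, with the $\sigma$-algebra generated by the functions $\nu\mapsto\nu(A)$ for measurable $A\subseteq X$. See \cite[Theorems~17.23 and~17.24]{Kec95}.
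\end{enumerate}

\end{document}
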